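# Tight Bounds for Aperiodic String Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded streaming string transducers (SST) and deterministic two-way transducers (2DFT) define the same functions, and their aperiodic versions define the first-order ones. We determine the cost of translating the first model into the second. For an SST with $n\ge2$ states and $m$ variables, the worst-case number of states is $\Theta(mn^2)$ if the SST is copyless, and $n^22^{\Theta(m)}$ if it is $k$-bounded, for any fixed $k$. The upper bounds preserve aperiodicity, and the lower bounds hold for aperiodic SST against arbitrary 2DFT. We also show that making a 1-bounded SST copyless costs $3^{m/3}$ variables, up to a factor $O(m)$.

## 1 Introduction

Like regular languages, regular string functions can be described both by logic and by machines. They are the functions defined by MSO transductions, by 2DFT [8], by copyless SST [1] and by bounded SST [3]. The correspondence survives the restriction to first-order logic, provided the machines have an aperiodic transition monoid [5, 9]. It is then natural to ask how the sizes of these descriptions compare.

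Dartois, Jecker and Reynier [7] gave direct translations that preserve aperiodicity. From a 1-bounded SST with $n$ states and $m$ variables they build a 2DFT with $O(m2^{m2^m}n^n)$ states, or $O(mn^n)$ states if the SST is copyless. Dartois, Fournier, Jecker and Lhote [6] lowered the copyless bound to $8mn^2$, by improving a construction of Hopcroft and Ullman [10]. Their results, applied to the decomposition used in [7], also give $O(m4^mn^2)$ states for 1-bounded SST. They do not address aperiodicity, and we know of no earlier matching lower bound for these translations.

In this work we prove such lower bounds, and we show that aperiodicity can be kept at no cost in the copyless case and within a single exponential in the bounded case. Table 1 summarizes the results.

| Translation | Earlier upper bound | Upper bound here | Lower bound here |
|---|---|---|---|
| copyless SST to 2DFT | $O(mn^2)$ [6] | $O(mn^2)$ | $\Omega(mn^2)$ |
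| same, aperiodic | $O(mn^n)$ [7] | $O(mn^2)$ | $\Omega(mn^2)$ |
| 1-bounded SST to 2DFT | $O(m4^mn^2)$, from [6, 7] | $O(m9^{m/3}n^2)$ | $\Omega(3^{m/3}n^2)$ |
| same, aperiodic | $O(m2^{m2^m}n^n)$ [7] | $O(m4^mn^2)$ | $\Omega(3^{m/3}n^2)$ |
| 1-bounded to copyless SST | construction in [3] | $O(m3^{m/3})$ | $\Omega(3^{m/3})$ |

*Table 1. The last row counts variables and the others count states.*

The last row also concerns composition, since the direct composition of two copyless SST yields a 1-bounded one [2].

Our upper bounds use the tree-outline construction of [6], which belongs to a line of tree traversals going back to Sipser [14]. We recast it in order to prove that it preserves aperiodicity. Counting the future uses of each variable is an idea from [3, 7]. The bound $9^{m/3}$ uses a graph similar to the one attached to unambiguous automata in [11].

Our lower bound counts the crossing runs that are lost along a chain of nested idempotents. We borrow this device from OpenAI's exponential separation of nondeterministic and deterministic two-way automata [13], and our Lemma 6 adapts a lemma proved there for matching diagrams. The separation itself does not apply here: our functions are total, and the difficulty lies in the order of the output. Pumping idempotent factors of two-way runs is classical, see for instance [4].

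## 2 Definitions

### 2.1 Words and Transducers

**Streaming string transducers.** An SST from $A^*$ to $\Gamma^*$ consists of:

- a deterministic, possibly partial, one-way automaton $(Q,q_0,Q_f,\delta)$;
- a finite set $\mathcal X$ of variables, which are initially empty;
- an update $\mathcal X\to(\Gamma\cup\mathcal X)^*$ for each transition;
- an output $F(q)\in(\Gamma\cup\mathcal X)^*$ for each $q\in Q_f$.

A run $r$, from any state, induces a substitution $\sigma_r$ that expresses the final values of the variables in terms of their initial values. Its *flow matrix* $M_r[X,Y]$ counts the occurrences of $X$ in $\sigma_r(Y)$.

The SST is *$k$-bounded* if, for every run $r$, no variable occurs more than $k$ times in any $\sigma_r(Y)$, nor in $\sigma_r(F(q))$ when $r$ ends in $q\in Q_f$. It is *copyless* if each variable occurs at most once in the right-hand sides of each update taken together, and at most once in each $F(q)$.

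The conditions on $F$ are not stated in [7], but some such condition is needed for bounds that do not depend on the length of $F$. An SST that is $k$-bounded in the sense of [7], with at most $\ell\geq1$ variable occurrences in each $F(q)$, is $k\ell$-bounded in ours.

**Two-way transducers.** The states of a 2DFT are divided into *forward* and *backward* ones. The head lies on a boundary between letters. It reads the letter on its right in a forward state, and the letter on its left in a backward state. A transition, if defined, writes a word and changes the state. The head then goes to the right boundary of the letter just read if the new state is forward, and to its left boundary otherwise. On input $u$, the machine enters ${\vdash}u{\dashv}$ from the left in its initial state, and accepts if it leaves on the right.

A machine with $s$ states in the model of [7] becomes one with $2s$ states in ours, by composing stationary transitions and recording the last move. The converse needs one additional final state.

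### 2.2 Transition Monoids

A *pass* through a word $u$ is a run that enters $u$, followed until it first leaves $u$, if it ever does. It *crosses* $u$ if it leaves on the opposite side. The *behavior* of $u$ is the partial map from entry states to exit states. Behaviors form the finite *transition monoid* of the 2DFT.

A word $w$ is *stable* if the behavior of $w^t$ is eventually constant in $t$. We use the same term for one-way automata. A 2DFT is *aperiodic* if every word of $A^*$ is stable. In [5, 7] a run may start in any state on the first or last letter. This gives the same notion, since the outcome of such a run on $w^t$ is determined by $w$ and the behavior of $w^{t-1}$.

A pass that does not cross $w^t$ is also a pass through all higher powers. To prove that $w$ is stable, it therefore suffices to consider the entry states whose passes cross every $w^t$.

A bounded SST is *aperiodic* [9, 7] if every word $w$ is stable for its automaton and, from every state, the flow matrix of the run on $w^t$ is eventually constant or undefined.

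## 3 Removing Look-Around

Let $D$ be a deterministic, possibly partial, one-way automaton over an alphabet $C$, with state set $Q$ of size $n$. The *annotation* of a run $q_0\xrightarrow{c_1}q_1\cdots\xrightarrow{c_L}q_L$ is the word $(q_0,c_1)\cdots(q_{L-1},c_L)$. A *loop* is a run that ends in the state where it starts.

**Proposition 1.** *Let $\mathcal B$ be a 2DFT over $Q\times C$ with $s$ states. One can construct a 2DFT $\mathcal B[D]$ over $C$ with at most $4n^2s$ states, among which are states $\langle q,b\rangle$ with the direction of $b$, such that the following hold.*

*(a) Suppose that no state other than $q$ has a transition on the first letter of $u$. If $D$ has no run on $u$, then no pass crosses $u$. If it has a run from $q$ to $q'$, with annotation $\hat u$, then $\mathcal B[D]$ on $u$ simulates $\mathcal B$ on $\hat u$, with the same output. An entry or exit state $b$ is represented by $\langle q,b\rangle$ at the left end and by $\langle q',b\rangle$ at the right end.*

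*(b) If $w$ is stable for $D$, and the annotation of every loop of $D$ on $w$ is stable for $\mathcal B$, then $w$ is stable for $\mathcal B[D]$.*

*The mirror statement holds when $D$ reads from right to left.*

The runs of $D$ on a word form a forest. Two tokens follow the two sides of one tree while staying at the same input position, and they face each other exactly on the true run. This is the construction of [6], and the new point is (b). The complete proof is in the Appendix.

## 4 From Bounded SST to 2DFT

**Theorem 2.** *Let $T$ be an SST with $n$ states and $m$ variables. One can construct an equivalent 2DFT with*

1. *$O(mn^2)$ states if $T$ is copyless;*
2. *$O(km(k+1)^{2m}n^2)$ states if $T$ is $k$-bounded;*
3. *$O(m9^{m/3}n^2)$ states if $T$ is 1-bounded.*

*Proof.* We take $k=1$ in cases 1 and 3. A *guide* consists of:

- a set $V_q\subseteq\{0,\dots,k\}^{\mathcal X}$ for each state $q$;
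- for each final $q$, a *final vector* in $V_q$ that dominates the numbers of occurrences of the variables in $F(q)$;
- for each transition $q\xrightarrow{a}q'$ with flow matrix $M$, a partial map $\nu'\mapsto\nu$ from $V_{q'}$ to $V_q$ with $\nu\ge M\nu'$.

We require that, starting from the final vector, these maps are defined all the way back along every accepting run. Let $N=\max_q|V_q|$.

*The three guides.* In case 1 we use only the all-ones vector, so $N=1$.

In case 2 we use all vectors, the exact occurrence counts of $F(q)$, and the map $\nu'\mapsto M\nu'$, defined when its value has no entry above $k$. Along an accepting run these vectors count uses in the output, so the maps are defined. Here $N=(k+1)^m$.

In case 3, let $G_q$ be the graph on $\mathcal X$ in which $X\ne Y$ are adjacent if $\sigma_r(X)$ and $\sigma_r(Y)$ share a variable for some run $r$ ending in $q$. By 1-boundedness, the variables of $F(q)$ are distinct and independent in $G_q$.

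Let $S$ be independent in $G_{q'}$ and consider a transition $q\xrightarrow{a}q'$. The updates of the elements of $S$ together contain each variable at most once. The variables they contain are independent in $G_q$. Indeed, a variable flowing into two of them would flow into two elements of $S$, or twice into one.

We can thus let $V_q$ be the set of indicator vectors of the *maximal* independent sets of $G_q$, and extend each set obtained above to a maximal one in a fixed way. A graph on $m$ vertices has at most $3^{m/3}$ maximal independent sets [12], so $N\le3^{m/3}$.

*Annotations.* Let $D$ be the automaton of $T$, with a loop on $\vdash$ at $q_0$ only and a loop on $\dashv$ at every state. A right-to-left automaton $L$ reads the annotations of $D$. It has $N$ states, which name the elements of the current $V_q$, and one more state $\iota$. On $(q,\dashv)$ with $q$ final, it goes from $\iota$ to the final vector. On $(q,a)$ it applies the guide. On $(q_0,\vdash)$ it returns to $\iota$.

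*Traversal.* The *copies* of a vector $\nu$ are the pairs $(X,c)$ with $1\le c\le\nu(X)$. A letter annotated by $D$ and $L$ gives a transition of $T$ and the vectors $\nu,\nu'$ on its two sides. List the copies $(Y,c)$ of $\nu'$ lexicographically and write the update of $Y$ for each. In this list, number the occurrences of each variable $1,2,\dots$ Since $\nu\ge M\nu'$, this defines a copyless substitution $\tau$ from the copies of $\nu'$ to words over $\Gamma$ and the copies of $\nu$. We number $F(q)$ in the same way. At $\vdash$, the substitution $\tau$ maps every copy to the empty word.

The 2DFT $\mathcal B$ reads the doubly annotated input. For each of the $km$ possible copies $x$, it has a backward state $x^{\rm in}$ and a forward state $x^{\rm out}$.

- In state $y^{\rm in}$ it starts scanning $\tau(y)$.
- In state $x^{\rm out}$ it resumes just after $x$, in the unique $\tau(y)$ that contains $x$.

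The transition is undefined if there is no such word. The machine writes letters of $\Gamma$ until it meets a copy $x'$ and enters $x'^{\rm in}$, or finishes $\tau(y)$ and enters $y^{\rm out}$. One more state moves initially to $\dashv$. There $F(q)$ is scanned in the same way, and the machine accepts at its end.

By induction on the length of a prefix, a pass that enters it from the right in $(X,c)^{\rm in}$, for a copy of the current vector, writes the value of $X$ and leaves in $(X,c)^{\rm out}$. So $\mathcal B$ writes the output of $T$.

By Proposition 1(a), used twice, $\mathcal B[L][D]$ is equivalent to $T$. It has at most $16n^2(N+1)^2(2km+1)$ states. ∎

**Theorem 3.** *If $T$ is aperiodic, then so are the 2DFT constructed in cases 1 and 2 of Theorem 2.*

*Proof.* Every word $w$ is stable for $D$. Let $\beta$ be the annotation of a loop on $w$, and let $M$ be its flow matrix, so that $M^t$ is eventually constant. Then $\beta$ is stable for $L$. This is trivial in case 1. In case 2, $\beta^t$ sends $\nu$ to $M^t\nu$ whenever it is defined.

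By Proposition 1(b), used twice, it remains to show that the annotation $\beta'$ of a loop of $L$ on $\beta$, at a vector $\nu$, is stable for $\mathcal B$. Let $\tau$ be the copyless substitution that $\beta'$ induces on the copies of $\nu$. Let $g(x)$ be the copy $y$ such that $x$ occurs in $\tau(y)$, if there is one.

We claim that every cycle of $g$ is a fixed point. In case 1, $g^t(X)$ is the only $Y$ with $M^t[X,Y]>0$, and the claim follows.

In case 2, follow a cycle letter by letter. We get a periodic sequence of copies $(X_i,c_i)$ of the successive vectors $\nu_i$, where $X_{i-1}$ occurs in the update of $X_i$. The guide is exact, so $\nu_{i-1}(X_{i-1})\ge\nu_i(X_i)$, and periodicity forces equality. Thus $X_{i-1}$ occurs once in the update of $X_i$, and in the update of no other variable in the support of $\nu_i$. The numbering then gives $c_{i-1}=c_i$. Also, no variable outside the support of $\nu_{i-1}$ flows into the support of $\nu_i$. Hence the variable of $g^t(X_0,c_0)$ is the only $Y$ in the support of $\nu$ with $M^t[X_0,Y]>0$. It is eventually constant, which proves the claim.

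Now consider a pass that crosses every $\beta'^t$. The initial state crosses unchanged. Any other pass stays in one tree of the forest that links each copy to the copy whose image contains it. So a pass entering in $x^{\rm out}$ leaves in $g^t(x)^{\rm out}$, which is eventually constant.

A pass entering in $y^{\rm in}$ leaves in $x^{\rm in}$, where $x$ is the first copy in $\tau^t(y)$. As $\tau^t(y)$ contains a copy for every $t$, the copy $y$ lies on a cycle of $g$. Hence $\tau(y)=\alpha y\alpha'$. The copies in $\alpha$ lie on no cycle, so $\tau^t(\alpha)$ contains no copy for large $t$. Since $\tau^{t+1}(y)=\tau^t(\alpha)\tau^t(y)\tau^t(\alpha')$, the first copy is eventually constant. ∎

## 5 A Lower Bound from SST to 2DFT

Let $n,r_1,\dots,r_d\ge1$ with $r_d=1$, and put $R=r_1\cdots r_d$. The SST $H(n;r_1,\dots,r_d)$ has states $1,\dots,n$, all final, and initial state $1$. Its variables are the $X_{\ell,b}$ with $\ell\le d$ and $b\le r_\ell$, where $\ell$ is called the *level*. It outputs $X_{d,1}$. The output letters are the states and the *tags* $\langle\ell,b\rangle$.

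The input letters act as follows. Anything not mentioned is unchanged.

- $a_h$, for $0\le h<n$, sends state $h$ to $h+1$. In particular $a_0$ does nothing.
- $\mathsf{go}_h$ sends every state to $h$.
- $z$, in state $q$, performs $X_{1,b}:=q\,X_{1,b}$ for all $b$.
- $\#$ performs $X_{1,b}:=\langle1,b\rangle X_{1,b}$ for all $b$.
- $c_{\ell,b}$, for $\ell<d$, performs $X_{\ell+1,b'}:=\langle\ell+1,b'\rangle X_{\ell,b}X_{\ell+1,b'}$ for all $b'$, and empties the variables of level $\ell$.

Along a run, the variables into which a given variable flows lie on one level and contain it once each. So $H$ is 1-bounded. It is copyless if $d\le2$.

It is also aperiodic. A word either acts on the states as a constant map or never decreases a state. Its flow matrix does not depend on the state, is triangular with diagonal entries in $\{0,1\}$, and has finitely many powers. These powers are therefore eventually constant.

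**Theorem 4.** *Every 2DFT equivalent to $H(n;r_1,\dots,r_d)$ has at least $Rn(n-1)/4$ states.*

We use two lemmas on arbitrary 2DFT, proved in the Appendix. A word $E$ is *idempotent* if $E$ and $EE$ have the same behavior. A *strand* of $E$ is the exit state of a pass that crosses $E$. We write $\mathrm{St}(E)$ for the set of strands.

**Lemma 5.** *Let $E$ be idempotent. A pass through $E^t$ that crosses the first copy it meets, with strand $p$, crosses $E^t$ and first reaches each later boundary between copies in state $p$. The part between two consecutive such moments is always the same up to translation. It stays in the two copies adjacent to the boundary where it starts.*

We call this part the *period* of $p$. Two consequences will be used repeatedly.

- **(S1)** *Pumping* a factor $E^t$ of the input to $E^{t+h}$ extends each crossing pass by $h$ periods of its strand, and changes nothing else in the run.
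- **(S2)** A step made in the middle copy of a factor $E^3$ belongs to a period of a crossing pass. The strand is determined by the state and the position in $E^3$ after that step.

Let $e$ and $f=ege$ be idempotent words. A pass that does not cross $e$ is unaffected when $e$ is replaced by $f$. Call $p\in\mathrm{St}(e)$ *safe* if every pass that crosses $e$ with strand $p$ also crosses $f$ with strand $p$.

**Lemma 6.** *At most $2(|\mathrm{St}(e)|-|\mathrm{St}(f)|)$ strands of $e$ are unsafe.*

*Proof of Theorem 4.* Fix an equivalent 2DFT with $s$ states, and an integer $\omega\geq1$ such that every $\omega$-th power is idempotent. Put
$$e_1=a_0^\omega,\qquad e_{j+1}=(e_ja_je_j)^\omega\quad(1\le j<n).$$
We show that, for $e=e_j$ and $f=e_{j+1}$, at least $(n-j)R$ strands are unsafe. Lemma 6 then gives
$$s\ge|\mathrm{St}(e_1)|\ge\sum_{j=1}^{n-1}\frac{(n-j)R}{2}=\frac{Rn(n-1)}4 .$$

**The input.** Fix $j$, and define
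$$E_{j+1}=(e\,z^{2\omega}\#)^\omega,\qquad E_{i+1}=(E_i^3a_i)^\omega\quad(j<i<n).$$
Mark the first $e$ in $E_{j+1}$, and the middle copy of the first $E_i^3$ in $E_{i+1}$. Each $E_i$ thus contains one marked $e$. Let $E_i'$ be obtained by replacing it with $f$.

In $H$, the word $E_i$ fixes the state $j$ and all states $\ge i$, whereas $E_i'$ sends $j$ to $i$. Put
$$S_i=\mathsf{go}_j\,E_i\,E_i'\,E_i^4,\qquad W_1=(S_{j+1}\cdots S_n)^\omega,\qquad W_{\ell+1}=(W_\ell^3c_{\ell,1}\cdots W_\ell^3c_{\ell,r_\ell})^\omega .$$
In $S_i$, the machine $H$ is in state $j$ throughout the first $E_i$, and in state $i$ throughout the final $E_i^4$.

We study the run on $W_d$. An *address* is a tuple $\mathbf b=(b_1,\dots,b_{d-1})$ with $b_\ell\le r_\ell$, so there are $R$ addresses. An address selects a copy of $W_1$: inside the selected $W_{\ell+1}$, take the middle copy of the first factor $W_\ell^3$ that is followed by $c_{\ell,b_\ell}$.

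On $W_d$ and on its pumped variants, the correct output is obtained by reading the input from right to left:

- each $z$ contributes the state of $H$ at that position;
- each $\#$ contributes $\langle1,b_1\rangle$;
- each $c_{\ell,\cdot}$ contributes $\langle\ell+1,b_{\ell+1}\rangle$.

Here $b_h$ denotes the second index of the nearest letter $c_{h,\cdot}$ to the right, and $b_d=1$.

Call the factors $z^{2\omega}$ *anchors*. A pass through an anchor is *productive* if it crosses it and the period of its strand of $z^\omega$ writes something.

**Claim 1.** *Every anchor has a productive pass. Such a pass writes the state of $H$ at that anchor. Productive passes through distinct anchors occur in right-to-left order.*

Pump the anchor by one factor $z^\omega$. Let $q$ be the state of $H$ there, and let $\lambda$ be the number of tags contributed by the letters to its right. The correct output gains $\omega$ letters $q$, in the block that follows the $\lambda$-th tag.

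By (S1), the output of the 2DFT changes by the insertion of one period at the end of each crossing pass. Counting letters, the inserted words are powers of $q$, not all empty. They contain no tag, so comparing block lengths shows that exactly $\lambda$ tags have been written at the end of each productive pass. Since anchors are separated by $\#$, the number $\lambda$ strictly decreases from left to right. Finally, a pass crossing $z^{2\omega}$ contains a full period, so a productive one writes $q$. This proves Claim 1.

Now fix $i>j$ and an address $\mathbf b$. Consider the first $S_i$ in the selected copy of $W_1$, and its final block $E_i^4$.

**Claim 2.** *The run crosses this block with a backward strand $p$ of $E_i$ whose period writes $i$. During that pass, it crosses the marked $e$ of the second copy with an unsafe strand.*

Take a productive pass through an anchor of the second copy. By Lemma 5 it lies in a period of a pass that crosses $E_i^4$, with some strand $p$. So this period writes $i$. If $p$ were forward, the next period would contain a later productive pass through the corresponding anchor of the third copy, contradicting Claim 1. Hence $p$ is backward.

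The last two periods of the pass lie in the first three copies. Suppose that they cross the marked $e$ of the second copy only with safe strands. Replacing this $e$ by $f$ then changes nothing outside it. So the machine, started in state $p$ just after $E_i'$ in the word $E_iE_i'E_i$, stays in that word until it leaves on the left in state $p$.

The actual run is in precisely this configuration when the pass leaves $E_i^4$. It therefore crosses the first $E_i$ of $S_i$ with strand $p$. Pumping that factor increases the number of letters $i$ in the output, by (S1). This is impossible, because $H$ is in state $j$ there. This proves Claim 2.

Choose one such unsafe crossing, and let $\theta(i,\mathbf b)\in\mathrm{St}(e)$ be its strand. To prove that $\theta$ is injective, we first separate addresses.

**Claim 3.** *Suppose that two steps, made in the copies of $W_1$ with addresses $\mathbf b$ and $\mathbf b'$, lead to the same state and the same position in $W_1$. If the first belongs to a pass through $W_1$ that writes something, then $\mathbf b=\mathbf b'$.*

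Assume inductively that $b_h=b_h'$ for all $h<\ell$. The two steps then lead to the same position in the middle copies of two factors $W_\ell^3$. By (S2) they belong to the same strand of $W_\ell$, and its period writes a nonempty word $v$.

Pumping the first factor gives outputs that contain arbitrarily high powers of $v$. Every added copy of $W_\ell$ contributes the same word, which contains $\langle\ell,b_\ell\rangle$. So the factors of these outputs that avoid this tag have bounded length, and $v$ contains the tag.

Pumping the second factor thus increases the number of tags $\langle\ell,b_\ell\rangle$. The only tags of level $\ell$ that it adds to the correct output are $\langle\ell,b'_\ell\rangle$. Hence $b_\ell=b_\ell'$, which proves Claim 3.

**Injectivity.** Suppose that $\theta(i,\mathbf b)=\theta(i',\mathbf b')$ with $i\le i'$, and consider the last steps of the two crossings. They lead to the same state, hence to the same side of the marked $e$. The marks are nested, so both steps lead to the same position in the middle copy of a factor $E_i^3$.

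By (S2) they belong to the same strand of $E_i$, whose period writes $i$. Pumping the second of these factors therefore adds letters $i$ to the output. But $H$ is in state $i'$ throughout that factor, so $i=i'$. Claim 3 now gives $\mathbf b=\mathbf b'$.

Thus there are at least $(n-j)R$ unsafe strands. ∎

**Corollary 7.** *For $n\ge2$ and $m\ge1$, the worst-case number of states of a smallest 2DFT equivalent to an SST with $n$ states and $m$ variables is:*

- *$\Theta(mn^2)$ for copyless SST;*
- *$n^22^{\Theta(m)}$ for $k$-bounded SST, for every fixed $k\ge1$.*

*Both statements remain true when the SST and the 2DFT are required to be aperiodic.*

*Proof.* The upper bounds are Theorems 2 and 3. For the first lower bound, use $H(n;m-1,1)$, or $H(n;1)$ if $m=1$. For the second, use $H(n;3,\dots,3,1)$ with $\lfloor(m-1)/3\rfloor$ levels of size three, so that $R\ge3^{m/3-1}$. ∎

A copyless SST is a 2DFT with $2m+1$ states that reads the annotation of an $n$-state automaton. So the bound $O(n^2s)$ of Proposition 1 is optimal too, as is the quadratic cost in [6] of composing a sequential transducer with a two-way one.

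## 6 From 1-bounded to Copyless SST

When the target is a copyless SST and we count variables, the base of the exponential can be determined exactly.

**Theorem 8.** *Every 1-bounded SST with $m$ variables is equivalent to a copyless SST with at most $4m3^{m/3}$ variables. For every $m$, there is an aperiodic 1-bounded SST with one state and at most $m$ variables such that every equivalent copyless SST has at least $(3^{m/3-1}-1)/2$ variables.*

*Proof. Upper bound.* We store a forest of substitutions, as in [3], but use the third guide of Theorem 2, whose maps are total.

After a prefix leading to $q$, each vector of $V_q$ determines a sequence of vectors along the prefix, from right to left. Two sequences that meet coincide from then on. They form a forest with at most $N\le3^{m/3}$ leaves, which splits into at most $2N$ paths without branching.

Along each path, compose the substitutions $\tau$. The result is copyless, so it is described by a finite pattern of variables and at most $2m$ words over $\Gamma$. The new SST keeps these words in its variables. Its state holds $q$, the shape of the forest, the vectors at the leaves and the patterns.

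On reading a letter, it attaches one edge for each vector of the next state. It then discards the paths that no longer lead to a leaf, and fuses the paths that are no longer separated by a branching. Each stored word is used at most once. At the end of the input, it applies to $F(q)$ the substitutions on the branch of the final vector.

*Lower bound.* Take $H(1;3,\dots,3,1)$ as above, and an equivalent copyless SST with $v$ variables. Its automaton $D$, restricted to reachable states, is complete. The proof of Theorem 2 gives a 2DFT $\mathcal B$ with $2v+1$ states that computes the function from the annotation of $D$. Choose $\omega$ so that $\omega$-th powers are idempotent for both $D$ and $\mathcal B$.

We modify the words $W_\ell$ so that all selected copies have the same annotation. Let $W_1=\#^{\omega^2}$. Given $W_\ell$, put $Y_b=W_\ell^4c_{\ell,b}$. Among the nonempty products of the words $Y_b$, choose one, $G$, whose action on the states of $D$ has the smallest image. Each $Y_bG$ permutes this image, so $(Y_bG)^\omega$ fixes it pointwise. Put
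$$W_{\ell+1}=\big(G\,(Y_1G)^\omega\cdots(Y_{r_\ell}G)^\omega\big)^{\omega^2}.$$

For each $b$, select the last three copies of $W_\ell$ in the first $Y_b$ of the first displayed factor $(Y_bG)^\omega$. An address descends into the middle one. These factors $Y_b$ are all entered in the same state of $D$. As $W_\ell$ is an $\omega^2$-th power, the three selected copies have the same annotation, which is an $\omega$-th power. Descending from $W_d$, all selected copies of $W_\ell$ therefore have one annotation $\hat W_\ell$, and it is idempotent for $\mathcal B$.

At each address, pumping $\hat W_1^3$ changes the output. So it is crossed by a strand whose period writes something, and some writing step takes place in the middle copy. The proof of Claim 3 applies unchanged to the words $\hat W_\ell$, and shows that distinct addresses give distinct strands. Hence $2v+1\ge R\ge3^{m/3-1}$. ∎

## 7 Perspectives

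For copyless SST, the cost of the translation is now known up to a constant factor. For 1-bounded SST we have not determined the base of the exponential. It lies between $3^{1/3}$ and $3^{2/3}$ in general. For aperiodic targets our upper bound on the base is $4$, because the choice of maximal independent sets may create cycles in the guide. Theorem 8 suggests $3^{1/3}$, but reaching it would require avoiding the squaring in Proposition 1 for these particular guides.

Two further questions remain open. The first is whether $n^2k^{O(1)}2^{O(m)}$ states suffice when $k$ is not fixed. The second is whether the lower bounds hold over fixed alphabets, since ours have size $O(n+m)$.

## Appendix

### Removing Look-Around

*Proof of Proposition 1.*

**Wires.** Order $Q$, and place a set of *ports* $Q\times\{\uparrow,\downarrow\}$ at every boundary of the input. Each letter $c$ defines a perfect matching on the ports of its two boundaries.

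If $q$ has $c$-predecessors $p_1<\dots<p_r$ with $r\ge1$, we join:

- the left port $(p_1,\uparrow)$ to the right port $(q,\uparrow)$;
- the left port $(p_r,\downarrow)$ to the right port $(q,\downarrow)$;
- the left ports $(p_i,\downarrow)$ and $(p_{i+1},\uparrow)$, for each $i<r$.

We also join the two right ports of each state without predecessor, and the two left ports of each state without successor.

An edge between the two boundaries keeps the arrow. Any other edge is called a *cap*, and flips the arrow. Over a word $u$, the components that meet an end of $u$ are paths, called *wires*.

**Fact A.** *If no run on $u$ ends in $q$, then a wire joins the two ports of $q$ at the right end. Otherwise, each port $(q,\alpha)$ at the right end is joined to a port $(p,\alpha)$ at the left end with $\delta(p,u)=q$.*

We use induction on $|u|$. The empty word is trivial, as is a state without predecessor. Let $u=u'c$. The wire from $(q,\uparrow)$ goes to $(p_1,\uparrow)$. As long as no run on $u'$ ends in $p_i$, it comes back at $(p_i,\downarrow)$ and moves on to $(p_{i+1},\uparrow)$. So it reaches the left end through the first $p_i$ in which a run ends. If there is none, it arrives at $(q,\downarrow)$. The other port is symmetric.

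In particular, a wire that crosses $u$ from $(p,\alpha)$ ends at $(\delta(p,u),\alpha)$.

**Tracks.** A *point* is a pair $(x,y)$ of ports at the same boundary. Given an adjacent letter, let $x'$ and $y'$ be the partners of $x$ and $y$ in its matching. We join $(x,y)$ to:

- $(x',y)$ if the edge of $x$ is a cap;
- $(x,y')$ if only the edge of $y$ is a cap;
- $(x',y')$ if neither is a cap.

This is again a perfect matching. Delete the points $(x,x)$, and call the resulting paths *tracks*.

**Fact B.** *The track from a point $(x,y)$ at the left end crosses $u$ if and only if the wires of $x$ and $y$ do. It then ends at the pair of their right ends.*

Along a track, each component stays on its own wire, which gives one implication. Conversely, two crossing wires from distinct ports are disjoint, so the track never meets a deleted point. It must therefore end at one of the two ends of $u$. At the left end, the only point on these two wires is its starting point. So it ends on the right.

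Write $\hat q=((q,\uparrow),(q,\downarrow))$, and call such points *centered*. For each letter $c$, label by $(q,c)$ its edge at the point $\hat q$ of its left boundary. No edge gets two labels, since the two ends of a cap share a component.

**Fact C.** *Suppose that the track from $((p,\alpha),(p',\alpha'))$ crosses $u$. If $(\alpha,\alpha')\ne(\uparrow,\downarrow)$, it has no label. Otherwise its labels spell the annotation of the common final part, possibly empty, of the runs from $p$ and $p'$.*

Suppose that the track contains $\hat q$ at boundary $i$. The two ports of $q$ then lie on different wires. By Fact A for the prefix $u_i$ of length $i$, they are joined to ports at the left end, which must be $(p,\alpha)$ and $(p',\alpha')$. Hence $(\alpha,\alpha')=(\uparrow,\downarrow)$ and $\delta(p,u_i)=\delta(p',u_i)=q$.

Conversely, under these conditions, Facts A and B for $u_i$ show that the track first reaches boundary $i$ at $\hat q$. The centered points are thus met from left to right, each just before its labeled edge. This proves Fact C.

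**The machine.** The states of $\mathcal B[D]$ are the pairs $(\xi,b)$ of a point and a state of $\mathcal B$, so there are at most $4n^2s$ of them. Such a state has the direction of $b$ if the two arrows of $\xi$ differ, and the opposite direction otherwise. We put $\langle q,b\rangle=(\hat q,b)$.

On reading a letter, the machine considers the edge of that letter at $\xi$, and blocks if it has been deleted. If the edge is unlabeled, the machine follows it. If it is labeled, the machine applies the transition of $\mathcal B$ on the label, writes its output and obtains a state $b'$. It follows the edge if $b'$ has the direction of $b$, and turns back at $\xi$ otherwise.

A cap flips exactly one arrow, so in every case the direction of the new state agrees with the move of the head. The machine thus stays on one track and runs $\mathcal B$ on its labels. On a crossing track with labels, forward states of $\mathcal B$ travel from the left end of the track towards its right end.

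**Proof of (a).** If $D$ has no run on $u$, then no wire, and hence no track, crosses $u$. Otherwise, Fact A joins the two ports of $q'$ to those of $q$, the only state with a run on $u$. By Facts B and C, the track from $\hat q$ ends at $\hat{q'}$ and spells $\hat u$.

**Proof of (b).** A pass that crosses every $w^t$ lies on a crossing track for every $t$. The set of left ends of crossing tracks decreases with $t$, so it is eventually constant. By Facts A and B and the stability of $w$ for $D$, the right end of each such track is eventually constant too.

Choose $t_0$ such that $\delta(\cdot,w^t)$ is constant for $t\ge t_0$. Two runs that meet have met by the end of $w^{t_0}$. By Fact C, each crossing track therefore either has no label for any $t$, or spells $\gamma\beta^{t-t_0}$, where $\gamma$ is fixed and $\beta$ is the annotation of a loop on $w$. The behavior of $\mathcal B$ on this word is eventually constant by hypothesis. So is the exit state of the pass. ∎

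### A Lower Bound from SST to 2DFT

*Proof of Lemma 5.* Suppose that the pass enters from the left. Every $E^h$ has the behavior of $E$, so the pass first reaches the end of $E^h$ in state $p$.

Taking $h=2$, we see that the machine, started in state $p$ in the middle of $EE$, stays in $EE$ until it leaves on the right in state $p$. By determinism, it repeats this path from each boundary between copies. ∎

*Proof of Lemma 6.* A pass that crosses $f=ege$ begins and ends by crossing a copy of $e$. In particular $\mathrm{St}(f)\subseteq\mathrm{St}(e)$. Put $\Delta=|\mathrm{St}(e)|-|\mathrm{St}(f)|$.

Once a pass has crossed the first $e$ that it meets, with strand $p$, its continuation depends only on $p$. Let $\varphi(p)$ be its exit state if it crosses $f$, and leave $\varphi(p)$ undefined otherwise. The partial map $\varphi$ is onto $\mathrm{St}(f)$, so it is undefined on at most $\Delta$ strands. A strand $p$ is safe exactly when $\varphi(p)=p$.

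Let $p\in\mathrm{St}(f)$ with $\varphi(p)$ defined, and say that $p$ is forward. Take a pass that crosses $f$ with strand $p$, and follow it in $ff$. It reaches the middle in state $p$, between two copies of $e$. By Lemma 5 for $e$, it next reaches the end of the first $e$ of the second $f$, in state $p$. It then leaves $ff$ in state $\varphi(p)$. Since $f$ is idempotent, $\varphi(p)=p$.

So every unsafe strand lies outside $\mathrm{St}(f)$ or outside the domain of $\varphi$. There are at most $2\Delta$ such strands. ∎
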